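\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\title[Projective Manifolds with (Quasi-)Hitchin Holonomy]{The Topology of Projective Manifolds with (Quasi-)Hitchin Holonomy: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the theorem of Alessandrini, Davalo and Li describing the closed manifolds on which Hitchin and quasi-Hitchin representations define real and complex projective structures. We fiber the domain of discontinuity by minimizing a norm. We then turn the fiber into a projective Stiefel manifold by letting every second coefficient of its equation go to zero. The proof needs no Higgs bundles and no transversality estimate.
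\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Higher Teichm\"uller theory}

Let $S$ be a closed oriented surface of genus $g\geq 2$, and let $\K$ be $\R$ or $\C$. A hyperbolic metric on $S$ has a holonomy in $PSL(2,\R)$. Composing it with the irreducible representation of dimension $2n$, one obtains a \emph{Fuchsian representation} of $\pi_1(S)$ in $PSL(2n,\R)$. The real deformations of these are the \emph{Hitchin representations} \cite{Hitchin}, and Labourie \cite{Labourie} showed that they are Anosov. The deformations in $PSL(2n,\C)$ through irreducible representations that are Anosov for the stabilizer of an $n$-plane are the \emph{quasi-Hitchin representations}.

\subsection{Geometric structures}

Guichard and Wienhard \cite{GW} attached to each of these representations a cocompact domain of discontinuity in $\K\PP^{2n-1}$. The quotient is a closed manifold with a projective structure. Up to homeomorphism it is independent of the representation, and it is denoted by $M_\R$ in the Hitchin case and by $M_\C$ in the quasi-Hitchin case.

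\begin{question}\label{q:topology}
Which closed manifolds arise in this way?
\end{question}

For $n=2$ and $\K=\R$ the answer is in \cite{GW08}. A description of $M_\R$ as a bundle over $S$ was announced in \cite{GW}, and Dumas and Sanders \cite{DS} conjectured that $M_\C$ also fibers over $S$. Question \ref{q:topology} was settled by Alessandrini, Davalo and Li \cite{ADL}.

Later, Alessandrini, Maloni, Tholozan and Wienhard \cite{AMTW} and Davalo \cite{Davalo} proved fibration theorems for much larger classes of domains. In the first of these the fiber is not explicit, and in the second it is given as the base of a pencil. Fibers have since been identified by Davalo and Evans \cite{DE} for domains in the Einstein universe, and by Hart \cite{Hart} in complex flag varieties of dimension three.

\subsection{Our results}

Let $F_\R=T^1\R\PP^{n-1}$, and let $F_\C=(T^1\Sph^{2n-1})/U(1)$, the quotient by the Hopf action. On both spaces the geodesic flow of the round metric has period $\pi$. It thus defines an effective action of the circle $\T=\R/\pi\Z\cong SO(2)$. As in \cite[Rem.~6.1]{ADL}, Euler classes refer to this effective circle. We give a new proof of the main theorem of \cite{ADL}.

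\begin{thm}[{\cite[Thm.~1.5]{ADL}}]\label{thm:main}
Assume that $\K=\R$ and $n\geq3$, or that $\K=\C$ and $n\geq 2$. Then $M_\K$ is homeomorphic to the total space of an $F_\K$-bundle over $S$ whose structure group is the circle acting by the geodesic flow. The Euler class of the bundle is $2g-2$, and it determines the bundle up to isomorphism.
\end{thm}

The proof is completed in Section \ref{sec:description}. The same argument removes an assumption on the parity of $g$ from the spherical version of the theorem, see Remark \ref{rem:spherical}. We do not treat the separate result of \cite{ADL} on the position of the fibers in projective space.

\subsection{Our methods}

For a Fuchsian representation, the proof in \cite{ADL} starts from a copy of $F_\K$ in projective space, and shows that its translates under $SL(2,\R)$ foliate the domain. This rests on a transversality estimate, proved there once with Higgs bundles and once with inequalities between binomial coefficients. Further arguments then show that the translates lie in the domain, are disjoint, and cover it.

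We construct the fibration first and identify the fiber afterwards. The domain consists of the lines of vectors whose norm attains a minimum on their $SL(2,\R)$-orbit, and the position of the minimum gives a fibration over $\HH^2$. In suitable coordinates the fiber has equation
\[ r_1t_1\bar t_2+r_2t_2\bar t_3+\dots+r_{2n-1}t_{2n-1}\bar t_{2n}=0\,. \]
The main observation is that this equation is non-singular as soon as $r_1,r_3,\dots,r_{2n-1}$ are non-zero, whatever the size of $r_2,r_4,\dots,r_{2n-2}$. So we may let the latter go to zero, and what remains is the equation of $F_\K$. No comparison between the coefficients is needed, and neither is the connectedness of the domain.

Several ideas come from earlier work. Minimizing the norm on an orbit is the method of Kempf and Ness \cite{KN}. The resulting fibration is a special case of the one that Davalo \cite{Davalo} builds from Busemann functions; here it has a direct proof inside $\HH^2$. The plan of identifying the fiber by deforming a pencil through regular pencils is due to Davalo and Evans \cite{DE}, who use it for $SO_0(p,p+1)$. To our knowledge it had not been carried out for $M_\K$. Lemmas \ref{lem:stiefel} and \ref{lem:untwist} are versions of \cite[Lemmas 5.3 and 9.4]{ADL}. All of these steps are proved in full below. From the theory of Anosov representations we quote only what is needed to define $M_\K$.

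\subsection{Organization of the paper}

Section \ref{sec:dod} defines $M_\K$ and sets up coordinates for the Fuchsian case. Section \ref{sec:stiefel} writes $F_\K$ in these coordinates. In Section \ref{sec:fibration} we fiber the domain, and in Section \ref{sec:deformation} we deform its fiber to $F_\K$. In Section \ref{sec:description} we adjust the structure group and conclude.

\section{Domains of discontinuity}\label{sec:dod}

\subsection{The manifolds}

From now on $n\geq 2$. Let $\rho:\pi_1(S)\to PSL(2n,\K)$ be Anosov for the stabilizer of an $n$-plane. Its \emph{limit curve} is the continuous equivariant map $\xi:\partial_\infty\pi_1(S)\to \mathrm{Gr}_n(\K^{2n})$ that sends the attracting fixed point of each $\gamma\neq1$ to the attracting $n$-plane of $\rho(\gamma)$. Let $\Omega_\rho\subset\K\PP^{2n-1}$ be the set of lines that are contained in no plane of this curve.

\begin{thm}[Guichard--Wienhard {\cite{GW}}]
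The action of $\pi_1(S)$ on $\Omega_\rho$ is free, properly discontinuous and cocompact. The homeomorphism type of the quotient is locally constant in $\rho$ \textup{\cite[Thm.~9.12]{GW}}.
\end{thm}

The manifold $M_\K$ is this quotient for a Hitchin or quasi-Hitchin representation. It can therefore be computed for a Fuchsian one.

\subsection{The Fuchsian case}

Write $S=\Gamma\backslash\HH^2$, where $\Gamma<PSL(2,\R)$ and $\HH^2=SL(2,\R)/SO(2)$, and let $o\in\HH^2$ be the class of the identity. Let $V_\K$ be the space of homogeneous polynomials of degree $2n-1$ in $x,y$ with coefficients in $\K$. The irreducible representation of $SL(2,\R)$ on $V_\K$ is $hP=P\circ h^{-1}$. We put
\[ a_s=\begin{pmatrix}e^{-s}&0\\0&e^{s}\end{pmatrix},\qquad
R_\theta=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}. \]
Since $R_\pi$ acts trivially on $\PP(V_\K)$, the rotations $R_\theta$ give an action of $\T$ on this space.

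The element $a_s$ multiplies $x^jy^{2n-1-j}$ by $e^{(2j+1-2n)s}$. So for $s>0$ its attracting $n$-plane consists of the multiples of $x^n$. Every non-trivial element of $\Gamma$ is conjugate to such an $a_s$. Hence the planes of the limit curve are the spaces of multiples of $\ell^n$, where $\ell$ is a non-zero real linear form. Thus $M_\K=\Gamma\backslash\Omega$, with
\[ \Omega=\{\,[P]\in\PP(V_\K)\ \mid\ \text{no such $\ell^n$ divides $P$}\,\}\,. \]

\subsection{Coordinates}

Put $z=x+iy$, and write $P\in V_\C$ as
\[ P=\sum_{k=1}^{2n}t_ke_k\,,\qquad e_k=\binom{2n-1}{k-1}^{1/2}z^{k-1}\bar z^{\,2n-k}\,. \]
We use the Hermitian norm $|P|^2=\sum|t_k|^2$. Since $\bar e_k=e_{2n+1-k}$ and $R_\theta z=e^{-i\theta}z$, we have
\begin{gather}
P\in V_\R\iff t_{2n+1-k}=\bar t_k\ \text{ for all }k\,,\label{eq:real}\\
R_\theta e_k=e^{i(2n+1-2k)\theta}e_k\,.\label{eq:weights}
\end{gather}
In particular $R_\theta$ preserves the norm, and it multiplies each product $t_k\bar t_{k+1}$ by $e^{2i\theta}$.

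The generator of $a_s$ is $D=x\partial_x-y\partial_y=\bar z\,\partial_z+z\,\partial_{\bar z}$, and
\begin{equation}\label{eq:D}
De_k=r_{k-1}e_{k-1}+r_ke_{k+1}\,,\qquad r_k=\sqrt{k(2n-k)}\,.
\end{equation}
So $D$ is self-adjoint, and its eigenvectors $x^jy^{2n-1-j}$ are orthogonal. If $P_j$ denotes the term of $P$ in $x^jy^{2n-1-j}$, this gives
\begin{equation}\label{eq:exp}
|a_sP|^2=\sum_{j=0}^{2n-1}|P_j|^2\,e^{2(2j+1-2n)s}\,.
\end{equation}
No exponent $2j+1-2n$ is zero, and the negative ones belong to the monomials divisible by $y^n$.

\section{Stiefel manifolds}\label{sec:stiefel}

\subsection{Group actions}

A unit tangent vector of the unit sphere of $\K^n$ is a pair $(v,w)$ of unit vectors with $\re\langle v,w\rangle=0$. Dividing by the scalars of modulus one, we get
\[ F_\K=\{\,[v:w]\in\PP(\K^n\times\K^n)\ \mid\ |v|=|w|,\ \re\langle v,w\rangle=0\,\}\,. \]
The geodesic flow is
\[ \Phi_\theta[v:w]=[\,v\cos\theta+w\sin\theta:-v\sin\theta+w\cos\theta\,]\,. \]
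Let $U=SO(n)$ if $\K=\R$, and $U=SU(n)$ if $\K=\C$. This group acts on $F_\K$ by $A[v:w]=[Av:Aw]$, and it commutes with $\Phi$.

\subsection{An equation in the space of polynomials}

We define
\[ q_0(P)=\sum_{j=1}^n t_{2j-1}\bar t_{2j}\,,\qquad B_0=\{\,[P]\in\PP(V_\K)\mid q_0(P)=0\,\}\,. \]

\begin{lem}\label{lem:stiefel}
There are a homomorphism $\Lambda:\T\to SO(n)\subset U$ and a diffeomorphism $B_0\to F_\K$ under which $R_\theta$ corresponds to $\Lambda_\theta\Phi_\theta$.
\end{lem}

\begin{proof}
Take the $\C$-linear coordinates $(v,w)\in\C^n\times\C^n$ on $V_\C$ defined by
\[ t_{2j-1}=v_j-iw_j\,,\qquad t_{2j}=v_j+iw_j\,. \]
Then $q_0=|v|^2-|w|^2-2i\re\langle v,w\rangle$, so $q_0=0$ is the equation of $F_\C$. By \eqref{eq:weights}, $R_\theta$ multiplies $v_j\mp iw_j$ by $e^{2i(n+1-2j)\theta}e^{\pm i\theta}$. It therefore acts as $\Lambda_\theta\Phi_\theta$, where
\[ \Lambda_\theta=\mathrm{diag}\big(e^{2i(n+1-2j)\theta}\big)_{1\leq j\leq n}\,. \]
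This unitary matrix has period $\pi$ in $\theta$.

By \eqref{eq:real}, $V_\R=W\times W$, where $W=\{v\in\C^n\mid v_{n+1-j}=\bar v_j\text{ for all }j\}$. The space $W$ is a real form of $\C^n$, it is preserved by $\Lambda_\theta$, and the Hermitian product is real on it. Rewrite $v$ and $w$ in an orthonormal basis of $W$. This changes neither the formula for $q_0$ nor the one for $\Phi$. Now $V_\R=\R^n\times\R^n$ and $\Lambda_\theta\in O(n)$, and $\Lambda_\theta\in SO(n)$ because $\T$ is connected.
\end{proof}

\section{Construction of the fibration}\label{sec:fibration}

If $E$ is a principal $\T$-bundle and $\T$ acts on $F$, we write $E\times_\T F$ for the quotient of $E\times F$ by $(p\cdot\theta,f)\sim(p,\theta\cdot f)$. We regard $T^1S=\Gamma\backslash PSL(2,\R)$ as a principal $\T$-bundle over $S$, through right multiplication by $R_\theta$. Its Euler class is $\pm(2g-2)$. We define
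\[ q_1(P)=\sum_{k=1}^{2n-1}r_kt_k\bar t_{k+1}\,,\qquad B_1=\{\,[P]\in\PP(V_\K)\mid q_1(P)=0\,\}\,. \]

\begin{prop}\label{prop:fibration}
The map $[h,b]\mapsto hb$ is a diffeomorphism from $PSL(2,\R)\times_\T B_1$ onto $\Omega$. Consequently $M_\K\cong T^1S\times_\T B_1$.
\end{prop}

\begin{proof}
For $P\in V_\K\setminus\{0\}$, define $f_P:\HH^2\to\R$ by $f_P(h\cdot o)=|h^{-1}P|^2$. The geodesics through $h\cdot o$ are the curves $s\mapsto hR_\theta^{-1}a_s^{-1}\cdot o$. Along such a curve $f_P$ equals
\[ |a_sQ|^2\,,\qquad\text{where } Q=R_\theta h^{-1}P\,. \]
By \eqref{eq:exp} this has positive second derivative. So $f_P$ has at most one critical point, and that point is non-degenerate. We claim that it exists if and only if $[P]\in\Omega$.

Suppose that $[P]\notin\Omega$. For every $h$ we can choose $\theta$ so that $y^n$ divides $Q$. Then only negative exponents occur in $|a_sQ|^2$, so $h\cdot o$ is not critical.

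Suppose that $[P]\in\Omega$, and take $h=\mathrm{Id}$. For no $\theta$ is $Q=R_\theta P$ divisible by $y^n$. By compactness of the circle, there is $c>0$ such that $\sum_{j\geq n}|Q_j|^2\geq c$ for all $\theta$. Hence $|a_sQ|^2\geq ce^{2s}$ for all $\theta$ and all $s\geq0$. So $f_P$ is proper and has a minimum, which proves the claim.

Let $m:\Omega\to\HH^2$ send $[P]$ to the critical point of $f_P$. This map is smooth by the implicit function theorem. It is $SL(2,\R)$-equivariant because $f_{hP}=f_P\circ h^{-1}$, and hence it is a submersion. By \eqref{eq:D},
\[ \frac{d}{ds}\Big|_{s=0}|a_sR_\theta P|^2=4\re q_1(R_\theta P)=4\re\big(e^{2i\theta}q_1(P)\big)\,. \]
So $o$ is critical for $f_P$ exactly when $q_1(P)=0$. This shows that $B_1\subset\Omega$ and that $B_1=m^{-1}(o)$.

The map in the statement now has a smooth inverse. It sends $p\in\Omega$ to $[h,h^{-1}p]$, where $h$ is the unique upper triangular element of $PSL(2,\R)$ with $h\cdot o=m(p)$. Dividing by $\Gamma$ gives the last assertion.
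\end{proof}

\section{Deformation of the fiber}\label{sec:deformation}

For $\eps\in[0,1]$ let $q_\eps=(1-\eps)q_0+\eps q_1$, and let $B_\eps\subset\PP(V_\K)$ be its zero set. Thus
\[ q_\eps(P)=\sum_{k=1}^{2n-1}c_kt_k\bar t_{k+1}\,,\qquad\text{with } c_{2n-k}=c_k\in\R\,,\ \text{ and } c_k>0\text{ for odd }k\,. \]
Each $B_\eps$ is $\T$-invariant, since $q_\eps(R_\theta P)=e^{2i\theta}q_\eps(P)$.

\begin{lem}\label{lem:regular}
The map $q_\eps:V_\K\to\C$ is a submersion at every $P\neq0$.
\end{lem}

\begin{proof}
Suppose that it is not a submersion at $P\in V_\K$. Then, for some $\lambda\in\C^*$, the differential of $\re(\lambda q_\eps)$ at $P$ vanishes on $V_\K$.

It then vanishes on all of $V_\C$. Indeed, let $\K=\R$. The symmetry $c_{2n-k}=c_k$ makes $q_\eps$ invariant under the conjugation $t_k\mapsto\bar t_{2n+1-k}$ of $V_\C$. So $q_\eps(P+isQ)$ is an even function of $s\in\R$ for every $Q\in V_\R$, and the differential vanishes on $iV_\R$ too.

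Differentiating $\re(\lambda q_\eps)$ with respect to $\bar t_k$ now gives
\[ \lambda\, c_{k-1}t_{k-1}+\bar\lambda\, c_kt_{k+1}=0\qquad(1\leq k\leq 2n)\,, \]
where the terms with $t_0$ and $t_{2n+1}$ are absent. Recall that $c_1,c_3,\dots,c_{2n-1}$ are non-zero. The equations $k=1,3,\dots,2n-1$ give, one after the other, $t_2=t_4=\dots=t_{2n}=0$. The equations $k=2n,2n-2,\dots,2$ give in the same way $t_{2n-1}=\dots=t_3=t_1=0$. Hence $P=0$.
\end{proof}

\begin{prop}\label{prop:deformation}
There is a $\T$-equivariant diffeomorphism $B_0\to B_1$.
\end{prop}

\begin{proof}
This is Ehresmann's argument. By Lemma \ref{lem:regular}, for each $\eps$ the function $q_\eps(P)/|P|^2$ on $\PP(V_\K)$ has $0$ as a regular value. Hence
\[ \mathcal B=\{\,(\eps,b)\in[0,1]\times\PP(V_\K)\mid b\in B_\eps\,\} \]
is a compact manifold with boundary $B_0\sqcup B_1$, on which the function $\eps$ has no critical point. Give $\mathcal B$ a $\T$-invariant Riemannian metric. The flow of $\nabla\eps/|\nabla\eps|^2$ commutes with $\T$, and at time one it carries $B_0$ diffeomorphically onto $B_1$.
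\end{proof}

\section{Description of \texorpdfstring{$M_\K$}{MK}}\label{sec:description}

\subsection{The structure group}

It remains to remove the factor $\Lambda$ of Lemma \ref{lem:stiefel}. We indicate the action of $\T$ on $F_\K$ by a subscript.

\begin{lem}\label{lem:untwist}
Under the assumptions of Theorem \ref{thm:main}, the bundles $T^1S\times_{\Lambda\Phi}F_\K$ and $T^1S\times_\Phi F_\K$ are isomorphic over $S$.
\end{lem}

\begin{proof}
The bundle $T^1S$ is trivial over a disc and over its complement, with a clutching loop of degree $\pm(2g-2)$. So the principal $U$-bundle $T^1S\times_\Lambda U$ has clutching class $\pm(2g-2)[\Lambda]\in\pi_1(U)$. This class is zero, because $\pi_1(SO(n))=\Z/2$ for $n\geq3$ and $\pi_1(SU(n))=0$. The $U$-bundle is therefore trivial. Equivalently, there is a smooth map $u:T^1S\to U$ with
\begin{equation}\label{eq:u}
u(p\cdot\theta)=u(p)\Lambda_\theta\,.
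\end{equation}
Consider the diffeomorphism $(p,f)\mapsto(p,u(p)f)$ of $T^1S\times F_\K$. Since $U$ commutes with $\Phi$, it sends the pair $(p\cdot\theta,f)$, $(p,\Lambda_\theta\Phi_\theta f)$ to the pair $(p\cdot\theta,f')$, $(p,\Phi_\theta f')$, where $f'=u(p)\Lambda_\theta f$. So it descends to an isomorphism of the two bundles.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:fibration} and \ref{prop:deformation} and Lemmas \ref{lem:stiefel} and \ref{lem:untwist} give, in this order,
\[ M_\K\ \cong\ T^1S\times_\T B_1\ \cong\ T^1S\times_\T B_0\ \cong\ T^1S\times_{\Lambda\Phi}F_\K\ \cong\ T^1S\times_\Phi F_\K\,. \]
The last space is an $F_\K$-bundle whose structure group acts by the geodesic flow, and its Euler class is $\pm(2g-2)$. The involution $[v:w]\mapsto[v:-w]$ conjugates $\Phi_\theta$ to $\Phi_{-\theta}$, so the two signs give the same total space, and we may take $2g-2$. Finally, principal circle bundles over $S$ are classified by their Euler class, so this class determines the associated bundle.
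\end{proof}

\begin{rem}\label{rem:spherical}
Lift $\Gamma$ to a subgroup $\bar\Gamma<SL(2,\R)$, and consider the preimage of $\Omega$ in the sphere $(V_\K\setminus\{0\})/\R_{>0}$. The proofs in Sections \ref{sec:stiefel}--\ref{sec:deformation} apply unchanged, with $\T$ replaced by $\R/2\pi\Z$ and $F_\K$ by the unit tangent bundle of the unit sphere of $\K^n$. The bundle $T^1S$ is replaced by its double cover $\bar\Gamma\backslash SL(2,\R)$, of Euler class $\pm(g-1)$. Under the assumptions of Theorem \ref{thm:main}, the pull-back of $u$ to this cover still satisfies \eqref{eq:u}. So the quotient of the spherical domain is the bundle associated with the geodesic flow, with Euler class $g-1$, in every genus. In \cite[Prop.~9.3]{ADL} this is obtained for odd $g$.
\end{rem}

\end{document}
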